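\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\U}{{\mathcal U}}
\renewcommand{\L}{{\mathcal L}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\Chi}{\overline \chi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FFn}{{\mathbb{F}_q^{\,n}}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The finite field method at every prime, \\ and the Tutte polynomial of the Linial arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila's finite field method obtains the Tutte polynomial of an integral
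arrangement from a point count in large characteristic. We prove a sharp
converse to it, and extend it to every real or complex arrangement and every
prime. We then solve the counting problem that the method leaves open for the
Linial arrangement. An explicit system of equations gives the Tutte polynomials
of all extended Linial and Shi arrangements. As a consequence, we find that the
Tutte polynomial of the Shi arrangement enumerates labelled Tamari intervals by
their longest chain.
\end{abstract}

\section{Introduction.}

Most known formulas for Tutte polynomials of arrangements can be proved by
counting points over a finite field; see the survey \cite{Ar17}. The count gives
the coboundary polynomial $\Chi_{\A}$, which differs from the Tutte polynomial
$T_{\A}$ by a change of variables. The basic theorem, which builds on
\cite{At96,Cr70} and was also found by Welsh and Whittle \cite{We99}, is the
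following.

\begin{theorem}\label{th:ardila}(Ardila, \cite[Theorem 3.3]{Ar07})
Let $\A$ be an arrangement of rank $r$ in $\RR^n$, given by equations with
integer coefficients. If $\ell$ is a sufficiently large prime and $q$ is a power
of $\ell$, then
\begin{equation}\label{eq:ff}
q^{n-r}\,\Chi_{\A}(q,t)=\sum_{p\,\in\,\FFn}t^{h(p)},
\end{equation}
where $h(p)$ is the number of those equations satisfied by $p$.
\end{theorem}

For deformations of the braid arrangement, one is led to count words.

\begin{theorem}\label{th:words}(Ardila, \cite[Theorem 4.11]{Ar07})
Fix a finite non-empty set $A\subset\ZZ$, and let $\E_n$ consist of the
hyperplanes $x_i-x_j=c$ for $c \in A$ and $1\le i<j\le n$. For $f\in\ZZ^n$ let
$a(f)$ be the number of pairs $i<j$ with $f_i-f_j\in A$, and put
$Z_L=\sum_{n\ge0}\frac{x^n}{n!}\sum_{f\in[L]^n}t^{a(f)}$. Then
$$
1+q\sum_{n\ge1}\Chi_{\E_n}(q,t)\frac{x^n}{n!}
=\Big(\lim_{L\to\infty}Z_L/Z_{L-1}\Big)^q .
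$$
\end{theorem}

The proof of Theorem \ref{th:ardila} works whenever reduction modulo $\ell$
preserves the combinatorics of $\A$. Palezzato and Torielli \cite{Pa21}
described those primes for central arrangements. Counting modulo other integers
gives quasi-polynomials \cite{Br14,Ka11}, which depend on the arithmetic of
$\A$. This leaves three questions, which we answer here.

First, for which $q$ is (\ref{eq:ff}) true? We show that if $\ell$ does not
preserve the combinatorics, then (\ref{eq:ff}) fails at every power of $\ell$,
with at most one exception. Central arrangements have no exception. For $m$
affine hyperplanes the exception is at most $\max_{k\le n}\binom mk$, whatever
the coefficients are (Theorem \ref{th:converse}). This bound is asymptotically
optimal in each dimension $n\ge2$ (Proposition \ref{pr:sharp}).

Second, what replaces (\ref{eq:ff}) when its hypotheses fail? Theorem
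\ref{th:all} needs neither integer coefficients nor a large prime. It expresses
$\Chi_{\A}$ as a signed sum of point counts, one for each of several reductions
of $\A$. Theorem \ref{th:ardila} is the case of a single term.

Third, can the resulting count be carried out? For the Linial arrangement, where
$A=\{1\}$, this is left open for $t\ne0$ in \cite[after Theorem 4.14]{Ar07}.
Bernardi \cite{Be18} later wrote the coboundary polynomial of any integral
deformation of the braid arrangement as a sum over boxed trees, a sum with
superexponentially many terms. Theorem \ref{th:system} evaluates the limit in
Theorem \ref{th:words} for all $t$ when $A=\{1,\ldots,b\}$ or
$A=\{0,\ldots,b\}$. It is a recursion with positive coefficients, and it computes
$T_{\E_n}$ in a number of arithmetic operations polynomial in $n$ and $b$.

Section \ref{sec:arr} fixes notation. Section \ref{sec:method} treats the first
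two questions. Section \ref{sec:comp} treats the third, and ends with the
extended Shi arrangements and an application to Tamari intervals.

\section{Arrangements and their reductions.}\label{sec:arr}

Let $\A$ consist of $m$ hyperplanes $\alpha_i(x)=b_i$ in an $n$-dimensional
space over a field of characteristic zero. A subset $\B\subseteq\A$ is
\emph{central} if $\cap\B\ne\emptyset$. Its \emph{rank} $r(\B)$ is the dimension
of the span of its normals $\alpha_i$. It is \emph{independent} if
$r(\B)=|\B|$, and in that case it is central. We write $r=r(\A)$, and call $\A$
\emph{essential} if $r=n$. Throughout the paper $v=t-1$. Following \cite{Ar07},
$$
\Chi_{\A}(q,t)=\sum_{\B\ \mathrm{central}}q^{r-r(\B)}v^{|\B|}
=v^r\,T_{\A}(1+q/v,\,t).
$$

Consider any list of $m$ affine equations over $\FF_q$. We allow repetitions,
and we allow the equations $0=0$ and $0=1$. Write $\cap\B_q$ for the solution
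set of the sublist indexed by $\B$. Expanding $t^{h(p)}=(1+v)^{h(p)}$ gives
\begin{equation}\label{eq:expand}
\sum_{p\,\in\,\FFn}t^{h(p)}=\sum_{\B}|\cap\B_q|\,v^{|\B|}.
\end{equation}

A \emph{$\ZZ$-arrangement} is an arrangement with a choice of integer equations.
These give such a list for each power $q$ of a prime $\ell$. Call $\B$
\emph{defective} if $\dim\cap\B_q\ne\dim\cap\B$, where $\dim\emptyset=-1$. This
depends only on $\ell$. We say that $\A$ \emph{reduces correctly} modulo $\ell$
if no subset is defective. In that case (\ref{eq:expand}) is exactly
(\ref{eq:ff}).

\section{The finite field method at every prime.}\label{sec:method}

\subsection{The range of the method.}

In an affine arrangement, reduction can both create and destroy intersections.
The next theorem says how far the two effects can cancel.

\begin{theorem}\label{th:converse}
Let $\A$ be a $\ZZ$-arrangement of $m$ hyperplanes in $\RR^n$ which does not
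reduce correctly modulo $\ell$. Then (\ref{eq:ff}) holds, as an identity in $t$,
for at most one power $q$ of $\ell$. If it holds for $q$, then $\A$ is not
central and $q\le\max_{k\le n}\binom mk$.
\end{theorem}

\noindent \emph{Proof.} Let $k$ be the least size of a defective set, and let
$\B$ be defective of size $k$.

Suppose that $\B$ is independent. Its proper subsets are not defective, so its
normals have rank exactly $k-1$ modulo $\ell$. Hence $|\cap\B_q|$ is $0$ or
$q^{n-k+1}$.

Suppose that $\B$ is dependent, and let $\I$ be a maximal independent subset.
Since $\I$ is not defective and ranks cannot increase under reduction, the
normals of $\I$ are a basis for those of $\B$ over $\FF_q$ as well. Over either
field, then, the intersection of $\B$ equals that of $\I$ if $\I\cup\{H\}$ has a
common point for every $H\in\B-\I$, and is empty otherwise. By minimality,
$|\I|=k-1$. If $\B$ were central, its augmented matrix would have rank $k-1$
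over both fields, and $\B$ would not be defective. So $\B$ is not central, and
$|\cap\B_q|=q^{n-k+1}$.

Among the defective $k$-sets, let $\lambda$ be the number with
$\cap\B_q\ne\emptyset$, and $\mu$ the number which are independent. These
numbers depend only on $\ell$, and are not both zero. By (\ref{eq:expand}), the
coefficients of $v^k$ on the two sides of (\ref{eq:ff}) differ by
$$
q^{n-k}(\lambda q-\mu).
$$
So (\ref{eq:ff}) forces $\lambda,\mu>0$ and $q=\mu/\lambda$. This determines
$q$, and shows that $k\le n$ and $q\le\binom mk$.

Finally, if $\A$ is central and (\ref{eq:ff}) holds, the coefficient of $v^m$
shows that $\cap\A_q\ne\emptyset$. Then $\lambda\ge\mu$, which contradicts
$q=\mu/\lambda$. $\Box$

\begin{proposition}\label{pr:sharp}
Fix $n\ge2$. Let $m$ be large, and let $q=(1-o(1))\binom mn$ be the largest
prime not exceeding $\binom mn$. Some $\ZZ$-arrangement of $m$ hyperplanes in
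$\RR^n$ satisfies (\ref{eq:ff}) at $q$ but does not reduce correctly modulo $q$.
\end{proposition}

\noindent \emph{Proof.} By the prime number theorem,
$\delta=\binom mn-q=o(m^n)$. Write $\delta=\sum_j\binom{k_j}n$ greedily, with
$k_j\ge n$. Each step takes a remainder $R$ to one of size $O(R^{1-1/n})$, so
$\sum k_j=O(\delta^{1/n}+1)=o(m)$. We can therefore partition
$\{0,\ldots,m-1\}$ into blocks of sizes $k_j$ and singletons. Give each block an
integer polynomial of degree at most $n-2$, and let $\psi(s)$ be the value at
$s$ of the polynomial of its block. Consider the hyperplanes
$$
x_1+sx_2+\cdots+s^{n-2}x_{n-1}+q\,\psi(s)\,x_n=b_s\qquad(0\le s<m),
$$
where $b_0\equiv(-1)^n(n-1)!$ and $b_s\equiv s^{n-1}$ for $s\ne0$, modulo $q$.
Any $n-1$ of them are independent, over $\QQ$ and over $\FF_q$.

Over $\QQ$, an $n$-set is dependent when $\psi$ agrees on it with a polynomial
of degree at most $n-2$. If the set is not contained in a block, this is a
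non-trivial linear condition on our polynomials. We choose them to avoid all
these conditions, so that exactly $\binom mn-\delta=q$ of the $n$-sets are
independent. In the same way we choose the $b_s$, within their residue classes,
so that no dependent set is central.

Over $\FF_q$, an $n$-set has a common point when $s\mapsto b_s$ agrees on it
with a polynomial of degree at most $n-2$. The set must then be
$\{0,s_1,\ldots,s_{n-1}\}$, and the polynomial must be
$s^{n-1}-\prod(s-s_i)$. The condition at $s=0$ is
$s_1\cdots s_{n-1}\equiv(n-1)!$. As $q>m^{n-1}$, it holds only for
$\{0,1,\ldots,n-1\}$, and these hyperplanes meet in a line.

Both sides of (\ref{eq:ff}) thus equal
$\sum_{k<n}\binom mkq^{n-k}v^k+qv^n$. The reduction is not correct, since it has
rank $n-1$. $\Box$

\subsection{A formula for all arrangements and all primes.}

At a bad prime, different coordinate systems give different reductions. We will
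combine them using the subdivisions of matroid polytopes studied by Speyer
\cite{Sp08}, who showed that the Tutte polynomial of a matroid is additive over
them. Our formula is a short deduction from this circle of ideas. For $t=0$ it
is close to the motivic formula of Katz and Stapledon \cite{Ka12}.

The \emph{polytope} $P_M$ of a matroid $M$ is the convex hull of the indicator
vectors of its bases. Suppose that $P_M$ is subdivided into matroid polytopes
$\sigma$, with rank functions $r_\sigma$. A cell is \emph{interior} if it is not
contained in the relative boundary of $P_M$. Ardila, Fink and Rinc\'on
\cite[Theorems 3.5 and 5.1]{Ar10} proved that, for every subset $S$ of the
ground set and every function $g:\ZZ\to\QQ$,
\begin{equation}\label{eq:val}
g(r_M(S))=\sum_{\sigma\ \mathrm{interior}}(-1)^{\dim P_M-\dim\sigma}\,g(r_\sigma(S)).
\end{equation}

Let $\A$ be any arrangement in characteristic zero, and let $\ell$ be any prime.
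A linear change of coordinates makes the equations involve only $r$ variables,
and for a $\ZZ$-arrangement it can be taken in $GL_n(\ZZ)$. So we may assume
that $\A$ is essential.

The coefficients of $\A$ generate a field which embeds in a finite extension of
$\QQ_\ell$, because $\QQ_\ell$ has infinite transcendence degree over $\QQ$. Fix
such an extension, with uniformizer $\pi$ and residue field $\FF_{q_0}$. If the
coefficients are rational we take $\QQ_\ell$ itself, so $q_0=\ell$. Adjoin a
compatible system of roots $\pi^{1/N}$. This leaves the residue field unchanged.
Let $\nu$ be the valuation, with $\nu(\pi)=1$.

Let $M$ be the matroid of the affine functions $f_0=1$ and $f_i=\alpha_i-b_i$
for $1\le i\le m$. It has rank $n+1$. Lift the vertex of $P_M$ given by a basis
$B$ to the height $\nu(\det(f_i)_{i\in B})$. The lower faces of the lifted
polytope project to a subdivision $\Sigma$ of $P_M$.

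Let $\sigma$ be a cell of $\Sigma$. Its vertices are the bases which minimize
$\nu(\det(\pi^{w_i}f_i)_{i\in B})$, for some $w\in\QQ^{m+1}$ with $w_0=0$.
Express all the $\pi^{w_i}f_i$ in one minimizing basis. By Cramer's rule the
coefficients have non-negative valuation, so they can be reduced. We get vectors
$\bar f_0,\ldots,\bar f_m$ over $\FF_{q_0}$, whose bases are exactly the
vertices of $\sigma$. In particular $\sigma$ is a matroid polytope.

Now let $\sigma$ be interior. Since $f_0\ne0$, some vertex $B$ of $\sigma$
contains $0$, and we use that basis. This amounts to taking the functions
$\pi^{w_i}f_i$ with $i\in B-\{0\}$ as affine coordinates, and it gives
$\bar f_0=1$. Let $h_\sigma(p)$ be the number of the reduced equations
$\bar f_1=0,\ldots,\bar f_m=0$ satisfied by $p$.

\begin{theorem}\label{th:all}
Let $\A$ be an essential arrangement over a field of characteristic zero, and
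let $\ell$ be any prime. For every power $q$ of $q_0$,
\begin{equation}\label{eq:all}
\Chi_{\A}(q,t)=\sum_{\sigma\in\Sigma\ \mathrm{interior}}
(-1)^{\dim P_M-\dim\sigma}\sum_{p\,\in\,\FFn}t^{h_\sigma(p)}.
\end{equation}
In particular, a $\ZZ$-arrangement has such a formula for every prime power $q$.
If it reduces correctly modulo $\ell$, there is one term and the formula is
(\ref{eq:ff}).
\end{theorem}

\noindent \emph{Proof.} For $S\subseteq[m]$, the equations $\bar f_i=0$ with
$i\in S$ are consistent exactly when $\bar f_0$ is not in their span. So their
number of solutions is
$$
\frac{q^{n+1-r_\sigma(S)}-q^{n+1-r_\sigma(S\cup\{0\})}}{q-1}.
$$
With $r_M$ in place of $r_\sigma$, the same expression is $q^{n-r(S)}$ if $S$ is
central in $\A$, and $0$ if not. Apply (\ref{eq:val}) to $S$ and $S\cup\{0\}$,
multiply by $v^{|S|}$, and sum over $S$. By (\ref{eq:expand}) we obtain
(\ref{eq:all}).

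A basis of $M$ consists either of $f_0$ and $n$ independent hyperplanes, or of
$n+1$ hyperplanes of rank $n$ with no common point. Correct reduction preserves
both properties, so in that case all the heights are $0$. The only interior cell
is then $P_M$, we may take $w=0$, and our change of coordinates is invertible
modulo $\ell$. $\Box$

\medskip

\noindent \emph{Example.} Let $\A$ consist of the points $x=0,1,2$ on a line,
and let $\ell=2$. The octahedron $P_M$ is cut into two pyramids along a square.
The three reductions use the coordinates $x$, $x/2$ and $x/\sqrt2$, and
(\ref{eq:all}) reads
$$
3t+q-3=(t^2+t+q-2)+(2t+q-2)-(t^2+q-1).
$$
At $q=2$ the left side is $3t-1$, so signs cannot be avoided.

\section{Computing coboundary polynomials.}\label{sec:comp}

We return to the arrangements $\E_n$ of Theorem \ref{th:words}. A \emph{graph on
the word} $f\in\ZZ^n$ is a graph on $[n]$ whose edges are among the pairs
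counted by $a(f)$. We give it weight $v^e$, where $e$ is its number of edges,
and we call $f_i$ the \emph{height} of vertex $i$. The graphs on $f$ have total
weight $t^{a(f)}$. Let $\omega(f)$ be the total weight of the connected ones.

Central subsets of $\E_n$ correspond to such graphs, with the heights in each
component taken up to translation. A graph with $c$ components gives a subset of
rank $n-c$ \cite[Proposition 4.10]{Ar07}. Therefore
\begin{equation}\label{eq:Cn}
C_n:=\sum_{f\in\ZZ^n,\ \min f=1}\omega(f)=v^{n-1}\,T_{\E_n}(1,t),
\end{equation}
and the exponential formula gives
\begin{equation}\label{eq:exp}
1+q\sum_{n\ge1}\Chi_{\E_n}(q,t)\frac{x^n}{n!}
=\exp\Big(q\sum_{n\ge1}C_n\frac{x^n}{n!}\Big).
\end{equation}

\subsection{A system of equations.}

For a power series $G(w)=\sum g_kw^k$, let $\partial G=(G(w)-G(0))/w$. Thus
$$
(e^{z\partial}G)(w)=\sum_{k\ge0}w^k\sum_{i\ge0}g_{k+i}\frac{z^i}{i!}.
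$$

\begin{theorem}\label{th:system}
Let $A=\{\epsilon,\epsilon+1,\ldots,b\}$, where $\epsilon\in\{0,1\}$ and
$b\ge1$, and put $d=b+\epsilon$. There are unique series
$G_0=1,G_1,\ldots,G_d$ in $\QQ[t][[z,w]]$ such that
\begin{equation}\label{eq:system}
G_j(w)=G_{j-1}(w)+w\,G_d(w)\cdot(e^{z\partial}G_{j-\epsilon})(tw)
\qquad(1\le j\le d).
\end{equation}
Write the coefficient of $w$ in $G_d$ as $d\cdot\gamma(z)$. Then
$$
\gamma(z)=\sum_{n\ge1}T_{\E_n}(1,t)\frac{z^{n-1}}{n!}
\quad\mbox{and}\quad
1+q\sum_{n\ge1}\Chi_{\E_n}(q,t)\frac{x^n}{n!}=e^{\,qx\,\gamma((t-1)x)}.
$$
\end{theorem}

Existence and uniqueness are immediate. The operator $z\partial$ preserves total
degree in $z$ and $w$, so the sum of the first $j$ equations gives the terms of
degree $N+1$ in $G_j$ from terms of degree at most $N$. Up to degree $n$ there
are $O(dn^2)$ coefficients, and by induction each has degree at most
$\binom n2$ in $t$. Hence $T_{\E_n}$ is computed in polynomially many arithmetic
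operations.

We prove the rest of the theorem after three lemmas.

\subsection{An algebra of words.}

Let $\U$ be the $\QQ[t]$-algebra with generators $u_i$ for $i\in\ZZ$, and
relations
$$
u_ju_i=t\,u_iu_j\quad(0<j-i\le b),\qquad u_ju_i=u_iu_j\quad(j-i>b).
$$
The rule $\langle u_{f_1}\cdots u_{f_n}\rangle=t^{a(f)}$ respects the relations,
so it defines a linear functional on $\U$. We extend it to power series
coefficientwise. If $U=u_1+\cdots+u_L$, then $Z_L=\langle e^{xU}\rangle$.

We need two symmetries. Let $\tau$ be the automorphism $u_i\mapsto u_{i+d}$.
Since $c\in A$ if and only if $d-c\in A$,
\begin{equation}\label{eq:cyc}
\langle PQ\rangle=\langle\tau(Q)P\rangle .
\end{equation}
This is the cyclic symmetry of these arrangements found by Postnikov and Stanley
\cite{Po00}. Next, let $P\mapsto P^*$ be the anti-automorphism
$u_i\mapsto u_{L+1-i}$. It fixes $U$, and $\langle P^*\rangle=\langle P\rangle$.

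Let $\U^+$ be generated by the $u_i$ with $i\ge1$. In all our limits
$L\to\infty$, and each coefficient is eventually constant. The first lemma is a
standard cluster expansion.

\begin{lemma}\label{le:ends}
For $P\in\U^+$, the limit $\varphi(P)=\lim\langle Pe^{xU}\rangle/Z_L$ exists.
For $P,Q\in\U^+$,
$$
\lim\,\langle Pe^{xU}Q^*\rangle/Z_L=\varphi(P)\,\varphi(Q).
$$
\end{lemma}

\noindent \emph{Proof.} We may assume that $P$ and $Q$ are words. Then
$\langle Pe^{xU}Q^*\rangle$ is the exponential generating function for graphs on
words made of the fixed letters of $P$, then $n$ free letters in $[L]$, then the
fixed letters of $Q^*$. Whether an edge is allowed depends only on the heights
and the relative order of its ends. By the product formula, the components with
no fixed letter contribute a factor $Z_L$. So the quotient by $Z_L$ counts the
graphs in which every component has a fixed letter.

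Heights change by at most $b$ along an edge. Hence, for given $n$ and large $L$,
the components meeting $P$ reach neither the height $L$ nor a letter of $Q^*$.
The first fact shows that $\varphi(P)$ exists. The second shows that, up to
order $x^n$, our quotient is the product of $\langle Pe^{xU}\rangle/Z_L$ and
$\langle e^{xU}Q^*\rangle/Z_L=\langle Qe^{xU}\rangle/Z_L$. $\Box$

\medskip

The second lemma is a form of the classical cycle lemma.

\begin{lemma}\label{le:cycle}
We have $x\,\varphi(u_1+\cdots+u_d)=d\sum_{n\ge1}C_nx^n/n!$.
\end{lemma}

\noindent \emph{Proof.} By the previous proof, the coefficient of
$x^{n-1}/(n-1)!$ in $\varphi(u_1+\cdots+u_d)$ is the sum $W_n$ of $\omega(f)$
over the positive words $f\in\ZZ_{>0}^n$ with $f_1\le d$.

The bijection $\rho(f)=(f_n+d,f_1,\ldots,f_{n-1})$ of $\ZZ^n$ preserves
$\omega$, because $A=d-A$. Along an orbit of $\rho$ the number $\min f$ weakly
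increases, and it grows by $d$ every $n$ steps. So the positive words form a
final segment of the orbit. The first word of that segment is the only one with
$f_1\le d$, and the first $n$ words are those with $\min f\le d$. Summing over
orbits gives $nW_n=dC_n$. $\Box$

\medskip

Now fix $L$. For $i\ge1$ let $U_i=u_i+\cdots+u_L$ and
$$
E_i=E_i(w)=\sum_S(-w)^{|S|}\prod_{s\in S}u_s,
$$
where $S$ ranges over the subsets of $\{i,\ldots,L\}$ whose elements differ
pairwise by more than $b$. For $i\le L$ let $F_i=u_iE_{i+b+1}=E_{i+b+1}u_i$. For
$i>L$ we have $E_i=1$ and $U_i=0$, and we put $F_i=0$. In all cases
$$
E_i=E_{i+1}-wF_i.
$$
Such polynomials appear as conserved quantities of integrable spin chains, and
part (a) below is familiar in that setting \cite{Al20,Fe14}.

\begin{lemma}\label{le:commute}
If $1\le i\le L$ and $i<j\le i+b+1$, then
\begin{enumerate}
\item[(a)] $E_iU_i=U_iE_i$;
\item[(b)] $E_jU_i=(tU_i-vU_j)E_j-v(E_j-E_i)/w$;
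\item[(c)] $E_j(w)F_i(tw)=F_i(w)E_j(tw)$.
\end{enumerate}
\end{lemma}

\noindent \emph{Proof.} Put $k=i+b+1$ and $Y=F_j+\cdots+F_{k-1}$, so that
$E_j=E_k-wY$. Each word of $Y$ has exactly one letter strictly between $i$ and
$k$, and its other letters are at least $k$. Hence $Yu_i=tu_iY$, and
\begin{equation}\label{eq:pass}
E_ju_i=u_i(E_k-twY)=tu_iE_j-vF_i .
\end{equation}
We use downward induction on $i$, noting that (a) and (c) are trivial for $i>L$.

Add up (\ref{eq:pass}), with $l$ in place of $i$, over $i\le l\le\min(j-1,L)$.
Add also $E_jU_j=U_jE_j$. Since $F_i+\cdots+F_{j-1}=(E_j-E_i)/w$, we get (b).

The relations of $\U$ give $u_i(tU_i-vU_k)=(U_i+vu_i)u_i$. So (b) for $j=i+1$,
and (b) for $j=k$ multiplied on the left by $wu_i$, read
\begin{eqnarray*}
E_{i+1}U_i&=&(U_i+vu_i)E_{i+1}-vF_i,\\
wF_iU_i&=&(U_i+vu_i)\,wF_i-vF_i+vu_iE_i .
\end{eqnarray*}
Their difference is (a).

By (\ref{eq:pass}), the two sides of (c) are
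$$
u_i\big(E_k(w)-twY(w)\big)E_k(tw)
\quad\mbox{and}\quad
u_iE_k(w)\big(E_k(tw)-twY(tw)\big).
$$
They agree because $Y(w)E_k(tw)=E_k(w)Y(tw)$, which is the sum of (c) for the
pairs $(l,k)$ with $j\le l<k$. $\Box$

\medskip

\noindent \emph{Proof of Theorem \ref{th:system}.} Let
$R_i=E_{i+1}E_i^{-1}\in\U^+[[w]]$. For $i\le L$,
$$
R_i=1+wF_iE_i^{-1}=1+w\,u_iR_{i+b}\cdots R_{i+1}R_i .
$$
By induction on the degree in $w$, each coefficient of $R_i$ is independent of
$L$ for large $L$, and in the limit $R_{i+d}=\tau(R_i)$. Put $D_0=1$, and for
$1\le j\le d$ put
$$
D_j=E_{j+1}E_1^{-1}=R_j\cdots R_1,\qquad
P_j=F_jE_{d+1}^{-1}=u_jR_{j+b}\cdots R_{d+1}.
$$
These series also have limits, and in the limit $P_j=u_j\tau(D_{j-\epsilon})$.
We read the identities below one coefficient in $x$ and $w$ at a time, with $L$
large, so we need not distinguish these series from their limits.

We claim that the series $\widetilde G_j=\varphi(D_j)$ satisfy
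(\ref{eq:system}) with $z=vx$. First we show that
\begin{equation}\label{eq:step1}
\widetilde G_j(w)-\widetilde G_{j-1}(w)=w\,\widetilde G_d(w)\,\varphi(P_j(tw)).
\end{equation}
Lemma \ref{le:commute}(c) applies to the pair $(j,d+1)$, and says that
$F_j(w)=E_{d+1}(w)P_j(tw)$. Hence
$$
D_j-D_{j-1}=wF_jE_1^{-1}=w\,E_{d+1}\,P_j(tw)\,E_1^{-1}.
$$
Now $E_1$ commutes with $U$ by Lemma \ref{le:commute}(a). From the definitions,
$E_1^*=E_1$ and $\tau(E_{d+1}^*)=E_{d+1}$. So (\ref{eq:cyc}) gives
$$
\langle(D_j-D_{j-1})e^{xU}\rangle
=w\,\langle P_j(tw)\,e^{xU}E_1^{-1}E_{d+1}^*\rangle
=w\,\langle P_j(tw)\,e^{xU}D_d^*\rangle .
$$
Dividing by $Z_L$ and using Lemma \ref{le:ends}, we obtain (\ref{eq:step1}).

Next we show that
\begin{equation}\label{eq:step2}
\varphi(P_j)=e^{vx\partial}\,\widetilde G_{j-\epsilon}.
\end{equation}
Let $k=j-\epsilon$ and $K=t(u_1+\cdots+u_k)+U_{k+1}$. Multiply Lemma
\ref{le:commute}(b) for the pair $(1,k+1)$ on the right by $E_1^{-1}$. This gives
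$$
KD_k=D_kU+v\,\partial D_k,
$$
which also holds trivially for $k=0$. The operator $\partial$ commutes with
multiplication by $K$ and by $U$, so iterating yields
$e^{xK}D_k=(e^{vx\partial}D_k)\,e^{xU}$.

Since $j\le b+1$, putting $u_j$ in front of a positive word multiplies its value
under $\langle\cdot\rangle$ by one factor $t$ for each letter in
$\{1,\ldots,k\}$. No such letter occurs in $\tau(D_k)$. Using (\ref{eq:cyc})
again,
$$
\langle P_je^{xU}\rangle=\langle\tau(D_k)e^{xK}\rangle
=\langle e^{xK}D_k\rangle=\langle(e^{vx\partial}D_k)\,e^{xU}\rangle .
$$
This proves (\ref{eq:step2}), and with it the claim.

The system with $z=vx$ has only one solution in $\QQ[t][[x,w]]$, by the same
degree argument as before. So $\widetilde G_j$ is $G_j$ evaluated at $z=vx$. The
coefficient of $w$ in $D_d$ is $u_1+\cdots+u_d$, so Lemma \ref{le:cycle} gives
$x\,\gamma(vx)=\sum C_nx^n/n!$. The theorem now follows from (\ref{eq:Cn}) and
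(\ref{eq:exp}). $\Box$

\subsection{Special cases.}

\subsubsection{The Linial arrangement}

The Linial arrangement $\L_n$ has $A=\{1\}$. Here $d=2$ and $G_1=1+wG_2$, so
Theorem \ref{th:system} becomes a single equation.

\begin{theorem}
Let $g_{-1}=0$, and define $g_0,g_1,\ldots\in\QQ[t][[z]]$ by
$$
\Big(\sum_{k\ge0}g_kw^k\Big)^{-1}
=1-2w-\sum_{k\ge1}t^{k-1}w^k\sum_{i\ge0}g_{k+i-2}\,\frac{z^i}{i!}.
$$
Then
$$
1+q\sum_{n\ge1}\Chi_{\L_n}(q,t)\frac{x^n}{n!}
=\exp\Big(\frac{qx}2\,g_1\big((t-1)x\big)\Big).
$$
\end{theorem}

For $n=1,\ldots,6$, the polynomials $T_{\L_n}(1,t)$ are
$$
1,\quad 1,\quad 3,\quad 14+2t,\quad 90+30t+5t^2,\quad
738+396t+132t^2+27t^3+3t^4 .
$$

\subsubsection{The Shi arrangements}

The Shi arrangement $\S_n$ has $A=\{0,1\}$, and (\ref{eq:system}) reads
\begin{equation}\label{eq:shi}
G(w)=1+w\,G(w)\cdot(e^{z\partial}G)(tw).
\end{equation}
The extended Shi arrangements reduce to this case. The proof regards a word as a
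gas of particles on a line, a point of view used in \cite{Be18}.

\begin{proposition}
If $A=\{1-k,\ldots,k\}$ with $k\ge1$, then
$T_{\E_n}(1,t)=k^{n-1}T_{\S_n}(1,t)$. Hence
$\Chi_{\E_n}(q,t)=k^{n-1}\Chi_{\S_n}(q/k,t)$.
\end{proposition}

\noindent \emph{Proof.} For $y\in\RR^n$, let $\Omega(y)$ be the total weight of
the connected graphs on $[n]$ whose edges $ij$ all satisfy $|y_i-y_j|<k$. If
$f\in\ZZ^n$ and $0<s_1<\cdots<s_n<1$, then $\Omega(f+s)=\omega(f)$. As $\Omega$
is symmetric, $C_n$ is its integral over $\{1\le\min y<2\}$. By translation
invariance, this is its integral over $y_1,\ldots,y_{n-1}$ with $y_n=0$, which
is proportional to $k^{n-1}$. Now use (\ref{eq:Cn}) and (\ref{eq:exp}). $\Box$

\subsubsection{Tamari intervals}

Write Dyck paths as words in the steps $\mathsf u$ and $\mathsf d$. For a path
$P$, let $c_0(P)$ be its number of returns to the axis. For $i\ge1$, let
$c_i(P)$ be the value of $c_0$ on the subpath strictly between the $i$-th up
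step and its matching down step. For an interval $I=[P,Q]$ of the Tamari
lattice, put $c_i(I)=c_i(P)$. Let $r_0(I),r_1(I),\ldots$ be the lengths of the
successive runs of up steps in $Q$, and let $\dist(I)$ be the length of a
longest chain from $P$ to $Q$. We use two known facts.

\begin{enumerate}
\item (\cite{Bo11}; see \cite{Po19} for the distance.) The intervals of positive
size are obtained, once each, as
$I=[\mathsf uP'\mathsf dP''P_2,\ \mathsf uQ_1\mathsf dQ_2]$. Here $P'$ and $P''$
are Dyck paths, and $I_1=[P'P'',Q_1]$ and $I_2=[P_2,Q_2]$ are intervals.
Moreover $\dist(I)=\dist(I_1)+\dist(I_2)+c_0(P'')$.
\item (Pons, \cite{Po19}.) There is an involution on intervals which preserves
size and distance, exchanges $c_0$ with $r_0$, and exchanges the multiset of
non-zero $c_i$ $(i\ge1)$ with the multiset of $r_i$ $(i\ge1)$.
\end{enumerate}

A \emph{labelling} of an interval of size $n$ numbers the up steps of $Q$ from
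$1$ to $n$, increasingly along each run. There are $n!/\prod_{i\ge0}r_i!$
labellings.

\begin{theorem}
For $n\ge0$,
$$
T_{\S_{n+1}}(1,t)=(n+1)\sum_It^{\dist(I)},
$$
where $I$ ranges over the labelled Tamari intervals of size $n$.
\end{theorem}

\noindent \emph{Proof.} Give an unlabelled interval the weight
$w^{c_0}t^{\dist}\prod_{i\ge1}z^{c_i}/c_i!$. In the first fact, suppose that
$c_0(P')=i$ and $c_0(P'')=k$, so that $c_0(I_1)=k+i$. Then $c_1(I)=i$ and
$c_0(I)=1+k+c_0(I_2)$, and the remaining $c_j(I)$ come from $I_1$ and $I_2$. So
the total weight of all intervals satisfies (\ref{eq:shi}), and equals $G$.

The size of an interval is $\sum_{i\ge0}c_i$. By Theorem \ref{th:system},
$T_{\S_{n+1}}(1,t)/(n+1)!$ is therefore the sum of
$t^{\dist}/\prod_{i\ge1}c_i!$ over the intervals of size $n+1$ with $c_0=1$. By
the second fact, it is the sum of $t^{\dist}/\prod_{i\ge1}r_i!$ over those with
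$r_0=1$. All paths in such an interval lie below its upper path, so they begin
with $\mathsf{ud}$. Deleting these two steps is a bijection onto the intervals
of size $n$, and it preserves distance. $\Box$

\medskip

For example, $T_{\S_4}(1,t)=4(16+11t+4t^2+t^3)$. At $t=1$ the left side counts
trees on $[n+1]$ with an element of $A$ on each edge. We thus recover the
theorem of Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle \cite{Bo13} that
there are $2^n(n+1)^{n-2}$ labelled Tamari intervals.

Two problems remain. We have computed $\lim Z_L/Z_{L-1}$, which determines the
Tutte polynomials, but not the individual series $Z_L$. We also know no analogue
of Lemma \ref{le:commute} for $A=\{-a,\ldots,b\}$ with $a\ge1$ and $b\ge a+2$.

\begin{thebibliography}{99}

\bibitem{Al20} F. C. Alcaraz and R. A. Pimenta. Integrable quantum spin chains
with free fermionic and parafermionic spectrum. \emph{Phys. Rev. B} 102 (2020),
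235170.

\bibitem{Ar07} F. Ardila. Computing the Tutte polynomial of a hyperplane
arrangement. \emph{Pacific J. Math.} 230 (2007), 1--26. Numbering as in
arXiv:math/0409211.

\bibitem{Ar17} F. Ardila. Tutte polynomials of hyperplane arrangements and the
finite field method. arXiv:1710.01424.

\bibitem{Ar10} F. Ardila, A. Fink and F. Rinc\'on. Valuations for matroid
polytope subdivisions. \emph{Canad. J. Math.} 62 (2010), 1228--1245.

\bibitem{At96} C. A. Athanasiadis. Characteristic polynomials of subspace
arrangements and finite fields. \emph{Adv. Math.} 122 (1996), 193--233.

\bibitem{Be18} O. Bernardi. Deformations of the braid arrangement and trees.
\emph{Adv. Math.} 335 (2018), 466--518.

\bibitem{Bo13} M. Bousquet-M\'elou, G. Chapuy and L.-F. Pr\'eville-Ratelle. The
representation of the symmetric group on $m$-Tamari intervals.
\emph{Adv. Math.} 247 (2013), 309--342.

\bibitem{Bo11} M. Bousquet-M\'elou, \'E. Fusy and L.-F. Pr\'eville-Ratelle. The
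number of intervals in the $m$-Tamari lattices. \emph{Electron. J. Combin.}
18(2) (2011). arXiv:1106.1498.

\bibitem{Br14} P. Br\"and\'en and L. Moci. The multivariate arithmetic Tutte
polynomial. \emph{Trans. Amer. Math. Soc.} 366 (2014), 5523--5540.

\bibitem{Cr70} H. Crapo and G.-C. Rota. \emph{On the foundations of
combinatorial theory: combinatorial geometries.} MIT Press, 1970.

\bibitem{Fe14} P. Fendley. Free parafermions. \emph{J. Phys. A} 47 (2014),
075001.

\bibitem{Ka11} H. Kamiya, A. Takemura and H. Terao. Periodicity of non-central
integral arrangements modulo positive integers. \emph{Ann. Comb.} 15 (2011),
449--464.

\bibitem{Ka12} E. Katz and A. Stapledon. Tropical geometry and the motivic
nearby fiber. \emph{Compos. Math.} 148 (2012), 269--294.

\bibitem{Pa21} E. Palezzato and M. Torielli. Combinatorially equivalent
hyperplane arrangements. arXiv:1906.05463.

\bibitem{Po19} V. Pons. The rise-contact involution on Tamari intervals.
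\emph{Electron. J. Combin.} 26(2) (2019). arXiv:1802.08335.

\bibitem{Po00} A. Postnikov and R. P. Stanley. Deformations of Coxeter
hyperplane arrangements. \emph{J. Combin. Theory Ser. A} 91 (2000), 544--597.

\bibitem{Sp08} D. Speyer. Tropical linear spaces. \emph{SIAM J. Discrete Math.}
22 (2008), 1527--1558.

\bibitem{We99} D. Welsh and G. Whittle. Arrangements, channel assignments, and
associated polynomials. \emph{Adv. in Appl. Math.} 23 (1999), 375--406.

\end{thebibliography}

\end{document}
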